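\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
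\newcommand{\bk}{\mathbf k}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\so}{\mathtt s}
\newcommand{\ta}{\mathtt t}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}

\title{Manin systems for multiple Lie bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the correspondence between double Lie bialgebroids and LA-Manin triples to $n$-fold Lie bialgebroids for every $n$, and more generally to multigraded Courant algebroids of any type. In particular, $n$-fold Lie bialgebroids are equivalent to symplectic $Q$-manifolds of degree $n+1$ with a transverse family of $n+1$ Dirac structures that meet cleanly in pairs. Cleanness is automatic for two Dirac structures and cannot be dropped for three or more. We also treat incomplete families, and so describe all LA-Manin pairs. Finally, we give a proof of the Lie correspondence between CA-groupoids and LA-Courant algebroids that does not require them to be Drinfeld doubles.
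\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lie bialgebra can be recovered from its Drinfeld double together with two Lagrangian subalgebras \cite{Dr}. Liu, Weinstein and Xu \cite{LWX} proved the same for Lie bialgebroids, whose doubles are Courant algebroids. Man\c{c}ur carried this to double structures, first over Lie groupoids \cite{M1} and then over Lie algebroids. By \cite[Theorem 4.10]{M2}, the double Lie bialgebroids of \cite{BCH22} are equivalent to \emph{LA-Manin triples}, that is, to LA-Courant algebroids \cite{LB} with two transverse LA-Dirac structures. Here we prove a theorem that contains \cite{LWX} and \cite{M2} as its first two cases, and that allows any number of structures to be merged in the double.

A double Lie bialgebroid consists of three mutually compatible structures, and the double in \cite{M2} merges two of them. This is best seen in graded terms. By a \emph{Courant algebroid of type} $\bfm=(m_1,\dots,m_r)$ we mean an $\N^r$-graded manifold with a symplectic form of weight $\bfm$ and one homological Hamiltonian for each direction of the grading, all commuting. Lie bialgebroids have type $(1,1)$ and ordinary Courant algebroids have type $(2)$. Double Lie bialgebroids have type $(1,1,1)$ and LA-Courant algebroids have type $(1,2)$. A Drinfeld double is formed by adding some of the gradings together, and the problem is to recover the separate gradings from Dirac structures.

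Our main result, Theorem \ref{main}, does this for all types:
\[
\Big\{\text{type }(\ba,k_1,\dots,k_p)\Big\}
\;\longleftrightarrow\;
\left\{\begin{array}{c}
\text{type }(\ba,k_1+\dots+k_p)\text{ with a transverse, clean}\\
\text{family of Dirac structures of orders }k_1,\dots,k_p
\end{array}\right\}.
\]
We call the objects on the right \emph{Manin systems}. Dirac structures of orders $1$ and $2$ are, respectively, Lagrangian and isotropic $Q$-submanifolds. Transversality is a pointwise linear condition. Cleanness involves only two Dirac structures at a time. It is automatic for $p=2$, while for every type with $p\geq3$ the theorem is false without it (Example \ref{sharp}). The main step in the proof is to find coordinates adapted to all the Dirac structures at once (Proposition \ref{simult}). The table lists some special cases.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.4}
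\begin{tabular}{|c|c|c|}
\hline
\textbf{Object}&\textbf{Drinfeld double}&\textbf{Dirac structures}\\ \hline
Lie bialgebroid&Courant algebroid&two Lagrangian \cite{LWX}\\ \hline
double Lie bialgebroid&LA-Courant algebroid&two Lagrangian \cite{M2}\\ \hline\hline
double Lie bialgebroid&type $(3)$&three Lagrangian\\ \hline
LA-Courant algebroid&type $(3)$&one Lagrangian, one isotropic\\ \hline
$n$-fold Lie bialgebroid&type $(1,\dots,1,2)$&two Lagrangian\\ \hline
$n$-fold Lie bialgebroid&type $(n+1)$&$n+1$ Lagrangian\\ \hline
\end{tabular}
\end{center}

If some of the Dirac structures are missing, the finer grading still exists and is unique up to a twist (Theorem \ref{partial}). This removes the complement from the hypotheses of \cite{M2}: every LA-Courant algebroid with one LA-Dirac structure is the double of a double Lie \emph{quasi}-bialgebroid (Corollary \ref{pairs}).

Several ingredients come from earlier work. Structures of type $(1,\dots,1)$ are the Drinfeld tuples of Grabowski and Rotkiewicz \cite{GR}, who also consider Hamiltonians that are homogeneous only in total degree; see also Voronov \cite{Vor}. In those works the multigrading is part of the data. Doubles in degree $3$ with two Dirac structures appear in \cite{BSZ,LS}. Weightings, and the weighting of an isotropic submanifold, are taken from Loizides and Meinrenken \cite{LM}. Recovering a grading from filtrations goes back to Deligne's opposite filtrations \cite{Del}. For the translation between double and graded structures we rely on \cite{LB,J18,J20,MP}.

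In \cite[Theorem 5.1]{M2}, CA-groupoids and LA-Courant algebroids are related by differentiation and integration when they are Drinfeld doubles. Not all of them are (Example \ref{notdouble}), and Theorem \ref{lie} covers the general case. We claim only the proof of that theorem. The correspondence was asserted by Li-Bland \cite{LB} by way of graded geometry (see also \cite{Meh,LBS}), and \cite{M2} points out that a direct argument was missing. Our proof uses graded functions, but applies Lie's theorems only to ordinary groupoids.

Section \ref{s2} reviews the graded description of Courant algebroids. Section \ref{s3} introduces types and identifies the double structures among them. Section \ref{s4} proves the main theorem and its version for incomplete families. Section \ref{s5} treats the Lie theory, using a lemma proved in Appendix \ref{app}.

\subsection*{Notations}
Lie groupoids are written $G\rightrightarrows M$ and Lie algebroids $A\Rightarrow M$. For multi-indices, $|\bi|$ is the sum of the entries, $\bi\geq\bj$ is meant entrywise, and $e_s$ is the $s$-th unit vector. We put $X_f=\{f,\cdot\}$.

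\section{Review of the graded description of Courant algebroids}\label{s2}

An \textbf{$\N^r$-manifold} $\cS$ over $M$ is a sheaf of algebras $\cO=\bigoplus_{w\in\N^r}\cO_w$ on $M$ that is locally free graded commutative over $\cO_0=C^\infty_M$ on finitely many \textbf{generators} of nonzero weight. Signs are governed by the total degree $|w|$. A submanifold is \textbf{wide} if its body is $M$, that is, if its ideal is locally generated by part of a system of generators.

Let $\cO_+=\bigoplus_{w\neq0}\cO_w$. The cotangent bundle of $\cS$ along $M$ is the graded vector bundle $V\to M$ given by
\[
V_0=T^*M,\qquad \Gamma(V_w)=(\cO_+/\cO_+^2)_w\quad(w\neq0).
\]
We write $\sigma(f)\in\Gamma(V)$ for the differential of $f$ along $M$. Homogeneous functions form a system of generators exactly when their images under $\sigma$ form a frame of $V_+=\bigoplus_{w\ne0}V_w$.

A symplectic form $\omega$ of weight $\bfm$ amounts to a Poisson bracket of weight $-\bfm$ whose induced pairings $V_w\times V_{\bfm-w}\to\mathbb R$ are perfect. Let $\epsilon$ be the Euler vector field of the total degree. A closed form $\alpha$ of total degree $e>0$ equals $d\iota_\epsilon\alpha/e$. Likewise, a homogeneous function $f$ of positive degree is a constant multiple of $\omega(\epsilon,X_f)$.

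Let $E\to N$ be a vector bundle with a metric, meaning a nondegenerate symmetric pairing, and let $q$ be its quadratic form. For a linear function $\ell$ on $E$, let $\ell^\sharp$ be the dual section, also viewed as a vertical vector field. We use the following results of Roytenberg and \v{S}evera \cite{Roy,Sev}; see \cite{BCMZ} for details.

\begin{theorem}\label{roy}
The bundle $E$ determines a symplectic $\N$-manifold $\mathcal E$ of weight $2$. Its functions of degrees $0$, $1$, $2$ are the functions on $N$, the linear functions on $E$, and the linear vector fields $D$ on $E$ with $Dq=0$. On these functions $\{D,\cdot\}$ is the Lie derivative, and
\[
\{\ell,\ell'\}=\ell'(\ell^\sharp),\qquad \ell\cdot\ell'=\ell\,\ell'^\sharp-\ell'\,\ell^\sharp .
\]
\begin{enumerate}
\item[(a)] Courant algebroid structures on $E$ correspond to functions $\Theta$ of degree $3$ with $\{\Theta,\Theta\}=0$.
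\item[(b)] Lagrangian subbundles $L\to S$ correspond to Lagrangian submanifolds of $\mathcal E$. In degrees $0,1,2$ the ideal consists of the functions vanishing on $S$, the linear functions vanishing on $L$, and the $D$ tangent to $L$. The subbundle is a Dirac structure with support if and only if $\Theta$ lies in this ideal.
\end{enumerate}
\end{theorem}

Reversing the metric gives the Courant algebroid $\overline E$. It corresponds to $\mathcal E$ with the opposite bracket and Hamiltonian $-\Theta$. Under this identification linear functions are unchanged, and the vector field $D$ is represented by the function $-D$.

\section{Courant algebroids over multiple Lie algebroids}\label{s3}

\begin{definition}
Let $\bfm=(m_1,\dots,m_r)$ have positive entries. A \textbf{Courant algebroid of type $\bfm$} is an $\N^r$-manifold with a symplectic form of weight $\bfm$ and a function $\Theta=\Theta_1+\dots+\Theta_r$ such that $\Theta_s\in\cO_{\bfm+e_s}$ and $\{\Theta,\Theta\}=0$. A \textbf{$Q$-submanifold} is a submanifold to which $X_\Theta$ is tangent.
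\end{definition}

Separating weights, the equation says that $\{\Theta_s,\Theta_t\}=0$ for all $s,t$. Type $(m)$ means a symplectic $Q$-manifold of degree $m$. The next fact is standard.

\begin{proposition}\label{cot}
Courant algebroids $\cS$ of type $(1,\bb)$ are equivalent to multigraded manifolds $\cM$ with generators of weights $\leq\bb$, a Poisson bracket of weight $-\bb$, and commuting homological vector fields $Q_s$ of weights $e_s$ that are derivations of the bracket. The Lagrangian submanifolds of $\cS$ are the conormal bundles of submanifolds $\cN\subseteq\cM$. The function $\Theta$ vanishes on such a bundle if and only if $\cN$ is coisotropic and all $Q_s$ are tangent to $\cN$.
\end{proposition}

\begin{proof}
Let $\cO(\cM)=\cO_{(0,\bullet)}$. By nondegeneracy, $f\mapsto X_f|_{\cO(\cM)}$ identifies $\cO_{(1,\bullet)}$ with the vector fields on $\cM$. All generators have first weight $0$ or $1$, so $\cO$ is the shifted Schouten algebra of $\cM$. Thus $\Theta$ consists of a bivector and vector fields, and $\{\Theta,\Theta\}=0$ gives the stated conditions.

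The part of first weight $0$ of a Lagrangian ideal defines a submanifold $\cN$, and the part of first weight $1$ consists of vector fields tangent to $\cN$. So the Lagrangian contains the conormal bundle, and equals it by dimension. A bivector vanishes on the conormal bundle when $\cN$ is coisotropic, and a vector field does so when it is tangent to $\cN$.
\end{proof}

Let $\bA$ be a double vector bundle with sides $A$ and $H$. It is \textbf{metric} if $\bA\to A$ has a metric whose quadratic form $q$ is linear over $H$. The core is then $H^*$, so a linear function $\ell$ on $H$ defines a core section $c_\ell$ of $\bA\to H$. A VB-algebroid structure $\bA\Rightarrow H$ is \textbf{metric} if the map $\bA\to\bA^{*_A}$ is a Lie algebroid morphism. This holds in every LA-Courant algebroid \cite[Proposition 5.1.1]{LB}. The only facts we need about LA-Courant algebroids are the following, due to Li-Bland \cite{LB} and Jotz Lean \cite{J18,J20}.

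\begin{theorem}\label{lbj}
Metric double vector bundles $\bA$ are equivalent to $\N$-manifolds $\cM$ of degree $2$. Here $\cO_1(\cM)$ consists of the linear functions on $H$, and $\cO_2(\cM)$ of the linear sections $\chi$ of $\bA\to H$ with $q\circ\chi=0$. The product is $\ell\cdot\ell'=\ell c_{\ell'}-\ell'c_\ell$. The symplectic manifold of $\bA\to A$ is $T^*[2]\cM$.
\begin{enumerate}
\item[(a)] Metric VB-algebroid structures, with anchor $\rho$, correspond to Poisson brackets of degree $-2$ on $\cM$. One has $\{\chi,\chi'\}=[\chi,\chi']$, $\{\ell,\ell'\}=\rho(c_\ell)\ell'$, and $\{\chi,\cdot\}=\rho(\chi)$ in degrees $0$ and $1$.
\item[(b)] VB-Courant structures correspond to homological vector fields $Q$ on $\cM$. Together with a structure as in \textup{(a)}, they form an LA-Courant algebroid if and only if $Q$ is a derivation of the bracket.
\item[(c)] Lagrangian double vector subbundles $L$ with sides $A$ and $W$ correspond, as conormal bundles, to wide submanifolds $W[1]\subseteq\cM$ of degree $1$. The ideal $\cJ$ of this submanifold is generated by $\ann(W)$ and the $\chi$ with $\chi(W)\subseteq L$. The subbundle $L$ is Dirac if and only if $Q\cJ\subseteq\cJ$, and is a subalgebroid of $\bA\Rightarrow H$ if and only if $\{\cJ,\cJ\}\subseteq\cJ$.
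\end{enumerate}
\end{theorem}

A subbundle with both properties in (c) is an \textbf{LA-Dirac structure}. By Proposition \ref{cot}, LA-Courant algebroids are the Courant algebroids of type $(1,2)$.

Now let $\Omega$ be a double vector bundle with sides $A,H$ and core $C$. A \textbf{double Lie bialgebroid} \cite{BCH22} consists of double Lie algebroid structures on $\Omega$ and $\Omega^{*_A}$ with two properties: the VB-algebroids $\Omega\Rightarrow H$ and $\Omega^{*_A}\Rightarrow C^*$ are dual, and $(\Omega\Rightarrow A,\Omega^{*_A}\Rightarrow A)$ is a Lie bialgebroid.

\begin{proposition}\label{dlb}
Double Lie bialgebroids are the Courant algebroids of type $(1,1,1)$.
\end{proposition}

\begin{proof}
The $\N^2$-manifolds with generators of weights $\leq(1,1)$ are the shifts $D[1,1]$ of double vector bundles. Take $\cM=\Omega^{*_H}[1,1]$. By \cite[Theorem I]{MP}, a bracket of weight $(-1,-1)$ on $\cM$ is a pair of dual VB-algebroids $\Omega\Rightarrow H$ and $\Omega^{*_A}\Rightarrow C^*$. By the same theorem, homological vector fields $Q_1,Q_2$ in the two directions are VB-algebroid structures $\Omega\Rightarrow A$ and $\Omega^{*_A}\Rightarrow A$.

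By \cite[Theorem II]{MP}, $Q_1$ is a derivation of the bracket exactly when $\Omega$ is a double Lie algebroid, and likewise for $Q_2$ and $\Omega^{*_A}$. Moreover, $[Q_1,Q_2]=0$ exactly when $\Omega^{*_H}$ is a double Lie algebroid. By Mackenzie's definition \cite{Mac}, this last condition says that the two duals of $\Omega^{*_H}$ form a Lie bialgebroid over $A$. Now apply Proposition \ref{cot}.
\end{proof}

Accordingly, an \textbf{$n$-fold Lie bialgebroid} is a Courant algebroid of type $(1,\dots,1)$ with $n+1$ entries, or a Drinfeld $(n+1)$-tuple in the language of \cite{GR}. By Proposition \ref{cot}, it is an $n$-fold Lie algebroid in the sense of \cite{Vor} with a compatible bracket of weight $(-1,\dots,-1)$.

\begin{example}
A Courant algebroid of type $\bb$, with its own bracket and $Q_s=X_{\Theta_s}$, can serve as $\cM$ in Proposition \ref{cot}. This gives its tangent prolongation, of type $(1,\bb)$. By iteration, every Lie bialgebroid yields an $n$-fold Lie bialgebroid for each $n$.
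\end{example}

\section{Manin systems for multiple Lie bialgebroids}\label{s4}

\subsection{Dirac structures of higher order}

We adapt a notion from \cite{LM}. A \textbf{weighting} of $\cS$ is a decreasing filtration $F=(F^i)_{i\in\mathbb Z}$ of $\cO$ with the following local form. There are generators, each assigned an \emph{order} in $\N$, such that $F^i$ is spanned over $C^\infty_M$ by the monomials of order $\geq i$. Such generators are called \textbf{adapted}. The weighting induces a filtration of $V$ by the graded subbundles $F^iV$ spanned by $\sigma(F^i)$.

\begin{lemma}\label{adapted}
Let $z^\alpha\in F^{i_\alpha}$ be generators, with $i_\alpha\in\N$. Suppose that for each $i\ge1$ the bundle $F^iV$ is spanned by the $\sigma(z^\alpha)$ with $i_\alpha\geq i$. Then the $z^\alpha$, with orders $i_\alpha$, are adapted.
\end{lemma}

\begin{proof}
The monomials of weight $w$ and order $\geq i$ span a subbundle of $F^i\cO_w$. Its rank depends only on the ranks of the bundles $F^jV_{w'}$, so it is the rank of $F^i\cO_w$.
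\end{proof}

\begin{definition}
A \textbf{Dirac structure of order $k\geq1$} in a Courant algebroid $\cS$ is a weighting such that, for all $i,j$,
\[
\text{(D1) } (F^iV)^\perp=F^{k+1-i}V,\qquad
\text{(D2) } \{F^i,F^j\}\subseteq F^{i+j-k},\qquad
\text{(D3) } \Theta\in F^k.
\]
\end{definition}

By the Leibniz rule, it is enough to check (D2) on adapted generators and functions on $M$.

\begin{proposition}\label{low}
Taking the zero locus of $F^1$ identifies Dirac structures of order $1$ with wide Lagrangian $Q$-submanifolds, and those of order $2$ with wide isotropic $Q$-submanifolds.
\end{proposition}

\begin{proof}
Since $\Theta$ is a multiple of $\omega(\epsilon,X_\Theta)$, it vanishes on every isotropic $Q$-submanifold. For $k=1$, (D1) gives $F^2V=0$, so $F^i=(F^1)^i$. Conditions (D1) and (D2) then say that $F^1$ is a Lagrangian ideal, and (D3) says that $X_\Theta$ preserves it.

Let $\cN$ be a wide isotropic submanifold with ideal $\cI$. Then $\omega^\flat(T\cN)$ is locally a direct summand of the conormal module $\cI/\cI^2$. Choose functions in $\cI$ representing a basis of this summand, and give them order $2$. Complete them to generators of $\cI$ by functions of order $1$, and then to generators of $\cO$ by functions of order $0$. The resulting weighting is generated by
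\[
F^1=\cI,\qquad F^2=\{f\in\cI\mid X_f\cI\subseteq\cI\},
\]
so it does not depend on the choices. It satisfies (D1) by construction and (D2) by the Jacobi identity. It satisfies (D3) exactly when $\cN$ is a $Q$-submanifold.

Conversely, let $F$ have order $2$ and let $\cN$ be the zero locus of $F^1$. The Hamiltonian vector fields of the generators of order $2$ are tangent to $\cN$ by (D2), and they span $T\cN$ by (D1). So $\cN$ is isotropic and $F$ is the weighting just constructed.
\end{proof}

\subsection{Transverse and clean families}

From now on $\cS$ has type $(\ba,m)$, where $\ba$ has $r\geq0$ entries. We write weights as $(w,d)$ with $w\in\N^r$ and $d\in\N$. Let $F_1,\dots,F_p$ be Dirac structures of orders $\bk=(k_1,\dots,k_p)$, with $|\bk|\leq m$. For $\bi\in\mathbb Z^p$ put
\[
F^{\bi}=\bigcap_sF_s^{i_s},\qquad F^{\bi}V=\bigcap_sF_s^{i_s}V .
\]

\begin{definition}\label{defsys}
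The family is \textbf{transverse} if $|\bk|=m$ and, at each point of $M$,
\[
V_{(w,d)}=\sum_{\bi\in\N^p,\ |\bi|=d}F^{\bi}V_{(w,d)}\qquad\text{for all }(w,d).
\]
It is \textbf{clean} if any two of its members locally have a common system of adapted generators. If it is both transverse and clean, $(\cS,F_1,\dots,F_p)$ is a \textbf{Manin system of type} $(\ba;\bk)$.
\end{definition}

\begin{remark}\label{geom}
For Lagrangian submanifolds $\cL_s$ with ideals $\cI_s$, both conditions are geometric. Use $\omega$ to identify $V$ with $T\cS|_M$. Transversality then asks that $V_{(w,d)}$ be spanned by the $d$-fold intersections of the tangent spaces of the $\cL_s$.

Cleanness asks that each $\cI_s+\cI_t$ be the ideal of a submanifold. This is clearly necessary. If it holds, the two conormal bundles have a common adapted frame, and we need only lift each section $\zeta$ of their intersection to $\cI_s\cap\cI_t$. Take lifts $z_s\in\cI_s$ and $z_t\in\cI_t$. Their difference lies in $(\cI_s+\cI_t)\cap\cO_+^2=\cO_+\cI_s+\cO_+\cI_t$. Write it accordingly as $f_s-f_t$. Then $z_s-f_s=z_t-f_t$ is the required lift.
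\end{remark}

For incomplete families we need a weaker linear condition. Call the family \textbf{regular} if $V_+$ has local homogeneous frames $\zeta^\alpha$, with \emph{labels} $\bi(\alpha)\in\N^p$, such that:
\begin{itemize}
\item for $i\geq1$, the bundle $F_s^iV$ is spanned by the $\zeta^\alpha$ with $i_s(\alpha)\geq i$;
\item if $\zeta^\alpha$ has weight $(w,d)$, then $|\bi(\alpha)|\leq d$.
\end{itemize}

\begin{proposition}\label{linear}
A transverse family is regular, with $|\bi(\alpha)|=d$ for every $\zeta^\alpha$ of weight $(w,d)$.
\end{proposition}

\begin{proof}
At a point of $M$, put $V^{w,\bi}=F^{\bi}V_{(w,|\bi|)}$ for $\bi\in\N^p$. Suppose that $V^{w,\bi}$ and $V^{w',\bj}$ are not orthogonal. Then $w+w'=\ba$ and $|\bi|+|\bj|=m$, while $\bi+\bj\leq\bk$ by (D1). Hence $\bi+\bj=\bk$. These spaces span $V$ and the pairing is nondegenerate. So their sum is direct, and $V^{w,\bi}$ is dual to $V^{\ba-w,\bk-\bi}$ (and is zero unless $\bi\leq\bk$).

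An element of $F_s^iV$ is orthogonal to every $V^{w',\bj}$ with $j_s>k_s-i$, so it has no component with $i_s<i$. Thus $F_s^iV=\bigoplus_{i_s\geq i}V^{w,\bi}$. Finally, the $V^{w,\bi}$ are intersections of subbundles, so their dimensions are upper semicontinuous. These dimensions have constant sum, so the $V^{w,\bi}$ are subbundles. Choose frames of them.
\end{proof}

\begin{proposition}\label{simult}
A regular clean family locally has generators $z^\alpha$ with $\sigma(z^\alpha)=\zeta^\alpha$ that are adapted to every $F_s$, with orders $i_s(\alpha)$. A transverse family with $p=2$ is always clean.
\end{proposition}

\begin{proof}
By Lemma \ref{adapted}, it suffices to lift each $\zeta^\alpha$ to $F^{\bi(\alpha)}$. We do so by induction on the total degree. Let $\zeta$ be a frame element of weight $(w,d)$ and label $\bi$, and suppose that the lifts $z^\beta$ of smaller total degree have been chosen.

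The module $P=(\cO_+^2)_{(w,d)}$ has a basis of monomials $\mu$ in these $z^\beta$. Let $\bi(\mu)$ be the sum of the labels of the factors of $\mu$. Call $\mu$ \emph{$s$-deficient} if $i_s(\mu)<i_s$. For a fixed $s$, complete the $z^\beta$ by generators adapted to $F_s$ in the remaining degrees. Lemma \ref{adapted} then shows that
\begin{equation}\label{defic}
f\in P\text{ lies in }F_s^{i_s}\iff\text{no $s$-deficient monomial occurs in $f$.}
\end{equation}

Take any lift $z$ of $\zeta$. For each $s$ there is $f_s\in P$ with $z-f_s\in F_s^{i_s}$. For $s\neq t$, expand $\zeta$ in the differentials of generators adapted to both $F_s$ and $F_t$. This gives $f_{st}\in P$ with $z-f_{st}\in F_s^{i_s}\cap F_t^{i_t}$. Apply \eqref{defic} to $f_s-f_{st}$ and to $f_t-f_{st}$. We find that a monomial which is both $s$-deficient and $t$-deficient has the same coefficient in $f_s$ and in $f_t$.

We may therefore define $f\in P$ as follows. If $\mu$ is $s$-deficient for some $s$, its coefficient in $f$ is its coefficient in $f_s$. Otherwise its coefficient is zero. By \eqref{defic}, $f-f_s\in F_s^{i_s}$ for all $s$. So $z-f$ is a lift of $\zeta$ in $F^{\bi}$.

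Now let $p=2$ and let the family be transverse. Proposition \ref{linear} gives $|\bi(\mu)|=d=|\bi|$, so no monomial is both $1$-deficient and $2$-deficient. The construction then works without $f_{12}$, and it produces common adapted generators.
\end{proof}

\subsection{Manin systems and Drinfeld doubles}

Let $\mathcal B$ be a Courant algebroid of type $(\ba,\bk)$, and let $m=|\bk|$. Its \textbf{Drinfeld double} in the last $p$ directions has the same functions, bracket and $\Theta$, with the weight $(w,\bi)$ replaced by $(w,|\bi|)$. It is a Courant algebroid of type $(\ba,m)$, and it carries the weightings
\begin{equation}\label{filt}
F_s^i=\bigoplus_{i_s\geq i}\cO_{(w,\bi)},\qquad s=1,\dots,p .
\end{equation}

\begin{theorem}\label{main}
For all $\ba$ and $\bk$, the Drinfeld double of a Courant algebroid of type $(\ba,\bk)$, with the weightings \eqref{filt}, is a Manin system of type $(\ba;\bk)$. Conversely, every Manin system of type $(\ba;\bk)$ is the Drinfeld double of a unique Courant algebroid of type $(\ba,\bk)$, whose grading is
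\begin{equation}\label{grading}
\cO_{(w,\bi)}=\cO_{(w,|\bi|)}\cap F_1^{i_1}\cap\dots\cap F_p^{i_p}.
\end{equation}
The two kinds of object have the same isomorphisms. For $p=2$, cleanness need not be assumed.
\end{theorem}

\begin{proof}
Start from type $(\ba,\bk)$. Homogeneous generators are adapted to all the weightings \eqref{filt}, so the family is clean and transverse. Conditions (D1) and (D2) hold because $\omega$ has weight $(\ba,\bk)$. Condition (D3) holds because every component of $\Theta$ has weight $\geq(\ba,\bk)$. Formula \eqref{grading} follows from the observation that
\begin{equation}\label{squeeze}
\bj\geq\bi\ \text{ and }\ |\bj|=|\bi|\quad\Longrightarrow\quad\bj=\bi .
\end{equation}
This proves uniqueness. By \eqref{filt} and \eqref{grading}, an isomorphism of doubles preserves the weightings if and only if it preserves the finer grading.

Now start from a Manin system, and define $\cO_{(w,\bi)}$ by \eqref{grading} for all $\bi\in\mathbb Z^p$. Take local generators as in Propositions \ref{linear} and \ref{simult}. A monomial $\mu$ of weight $(w,d)$ has $|\bi(\mu)|=d$, and $F^{\bi}$ is spanned by the monomials with $\bi(\mu)\geq\bi$. By \eqref{squeeze}, $\cO_{(w,\bi)}$ is spanned by the monomials of weight $(w,|\bi|)$ and label exactly $\bi$. So \eqref{grading} defines an $\N^{r+p}$-manifold that refines the given grading and satisfies \eqref{filt}.

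By (D2),
\[
\{\cO_{(w,\bi)},\cO_{(w',\bj)}\}\subseteq\cO_{(w+w'-\ba,\,|\bi|+|\bj|-m)}\cap F^{\bi+\bj-\bk}=\cO_{(w+w'-\ba,\,\bi+\bj-\bk)} .
\]
Thus $\omega$ has weight $(\ba,\bk)$. By (D3), every component of $\Theta$ has label $\bi\geq\bk$. A component of weight $(\ba+e_t,m)$ has $|\bi|=|\bk|$, so $\bi=\bk$. A component of weight $(\ba,m+1)$ has $|\bi|=|\bk|+1$, so $\bi=\bk+e_s$ for some $s$. These are exactly the weights allowed in type $(\ba,\bk)$, and the equation $\{\Theta,\Theta\}=0$ is unchanged. The last assertion is part of Proposition \ref{simult}.
\end{proof}

\begin{example}
Let $\bk=(1,1)$. For $\ba$ empty, the theorem is that of \cite{LWX}. For $\ba=(1)$, the two Dirac structures are the conormal bundles of wide coisotropic submanifolds $\cN_1,\cN_2\subseteq\cM$ preserved by $Q$. Transversality for $d=2$ says that each $\cN_s=W_s[1]$ has degree $1$, so that it defines an LA-Dirac structure $L_s$. For $d=1$ it says that $H=W_1\oplus W_2$, that is, $\bA=L_1\oplus L_2$. In $\cM=\Omega^{*_H}[1,1]$ the two submanifolds are the sides $H[1]$ and $C^*[1]$, whose conormal bundles give $\Omega$ and $\Omega^{*_A}$. This case is \cite[Theorem 4.10]{M2}.
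\end{example}

For a Courant algebroid of type $(m)$, write $T_j=V_j^*$ for the part of degree $j$ of the tangent bundle along $M$.

\begin{corollary}\label{cases}
\begin{enumerate}
\item[(a)] For every $n\geq1$, $n$-fold Lie bialgebroids are equivalent to symplectic $Q$-manifolds of degree $n+1$ with $n+1$ wide Lagrangian $Q$-submanifolds satisfying two conditions. Any two of them intersect in a submanifold, and for each $d$ the $d$-fold intersections of their tangent spaces span $T_{n+1-d}$.
\item[(b)] LA-Courant algebroids are equivalent to symplectic $Q$-manifolds of degree $3$ with a wide Lagrangian $Q$-submanifold $\cM$ and a wide isotropic $Q$-submanifold $\mathcal A$ of degree $1$ such that $T_1=T_1\cM\oplus T_1\mathcal A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\ba$ empty and use Proposition \ref{low}. Part (a) is the case $\bk=(1,\dots,1)$, read through Remark \ref{geom}. Part (b) is the case $\bk=(1,2)$. There, transversality for $d=1$ says that $T_1\cM\cap T_1\mathcal A=0$. Under $V_2\cong T_1$, transversality for $d=2$ says that
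\[
T_1=(T_1\cM\cap\ann T_2\mathcal A)+T_1\mathcal A .
\]
Since $T_1\mathcal A\subseteq\ann T_2\mathcal A$, this means that $T_2\mathcal A=0$ and $T_1=T_1\cM+T_1\mathcal A$. The condition for $d=3$ holds, and $T_3\mathcal A=0$, because both submanifolds are wide and isotropic.
\end{proof}

In (a) with $n=2$, the three Dirac structures play symmetric roles. Singling out one of them gives an LA-Manin triple, so LA-Manin triples come in threes.

\begin{example}\label{sharp}
For any $\ba$ and any $\bk$ with $p\geq3$, transversality alone is not enough. Let $M$ be a point and $\Theta=0$. Take generators $\xi^1,\dots,\xi^m$ of weight $(0,e_1)$ and a generator $y$ of weight $(\ba,0)$; if $r=0$, omit this generator and put $y=1$. Adding their conjugate momenta gives a Courant algebroid of type $(\ba,\bk)$. Let $\eta_i$ be the momentum of $\xi^i$.

In the double, $\phi=y\,\xi^1\cdots\xi^m$ has weight $(\ba,m)$, so $\Psi=\exp X_\phi$ is an automorphism. It acts trivially on $V$ because $m\geq3$. Hence the family remains transverse when $F_3$ is replaced by $\Psi F_3$.

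Suppose that the new family were clean. Then $\sigma(\eta_1)$ would have a lift of weight $(\ba,m-1)$ in $F_2^1\cap\Psi F_3^1$. Both $F_2^1$ and $F_3^1$ are the ideal of the momenta, which in this weight is spanned by the $\eta_i$. So the lift would equal both $\eta_1$ and $\Psi\eta_1=\eta_1\pm\partial\phi/\partial\xi^1$, which is impossible. The new family therefore does not come from a Drinfeld double.
\end{example}

\subsection{Incomplete families and LA-Manin pairs}

A \textbf{splitting} of a family $F_1,\dots,F_p$ is a further algebra grading by labels $\bi\in\N^p$,
\[
\cO_{(w,d)}=\bigoplus_{|\bi|\leq d}\cO_{(w,d)}^{\bi},
\]
such that $F_s^i=\bigoplus_{i_s\geq i}\cO^{\bi}$ and $\omega$ has label $\bk$. Given a splitting, (D3) says that all components of $\Theta$ have labels $\geq\bk$. A \textbf{twist} is a global function $B$ of weight $(\ba,m)$ in $\sum_sF^{\bk+e_s}$.

\begin{theorem}\label{partial}
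A family of Dirac structures has a splitting if and only if it is regular and clean. In that case, the images of one splitting under the automorphisms $\exp X_B$, with $B$ a twist, run through every splitting exactly once.
\end{theorem}

\begin{proof}
The conditions are clearly necessary, so assume that they hold. By Proposition \ref{simult}, in each nonzero weight $\sigma\colon F^{\bi}\to F^{\bi}V$ is a surjection of vector bundles. Choose a complement $U^{\bi}$ of $\sum_sF^{\bi+e_s}V$ in $F^{\bi}V$, and lift it to $F^{\bi}$. By Lemma \ref{adapted}, local frames of these lifts are generators adapted to every $F_s$. Giving them the label $\bi$ defines a global grading that splits all the filtrations. It remains to make $\omega$ homogeneous.

By (D2), the components of the bracket have labels $\geq-\bk$. By (D1), the isomorphism $V\to V^*$ maps each $F_s^iV$ onto $\ann(F_s^{k_s+1-i}V)$. Passing to the associated multigraded bundles, the pairings $U^{\bi}\times U^{\bk-\bi}\to\mathbb R$ are perfect; here $T^*M$ is included in $U^0$. So the component of the bracket of label $-\bk$ is nondegenerate. Inverting the bracket gives a finite sum $\omega=\sum_{\bn\geq0}\omega_{\bn}$, where $\omega_{\bn}$ is closed of label $\bk+\bn$ and $\omega_0$ is symplectic.

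Suppose that $\omega\neq\omega_0$. Let $N$ be the least positive value of $|\bn|$ with $\omega_{\bn}\neq0$, and put $\omega'=\sum_{|\bn|=N}\omega_{\bn}$. Define $Z$ by
\[
\iota_Z\omega_0=\iota_\epsilon\omega'/(|\ba|+m),
\]
so that $L_Z\omega_0=\omega'$. The field $Z$ has weight $0$, and its components have labels $\bn\geq0$ with $|\bn|=N$. Labels are bounded in each weight, so $\exp Z$ is a well-defined automorphism, and it preserves each $F_s$. The form $\exp(-L_Z)\omega-\omega_0$ has only components with $|\bn|>N$. Transport the grading by $\exp Z$ and repeat. After finitely many steps we obtain a splitting.

Any splitting identifies $\cO$, as a Poisson algebra, with $\bigoplus_{\bi}F^{\bi}/\sum_sF^{\bi+e_s}$. So two splittings are related by a unique automorphism $\Psi$ with $(\Psi-1)F^{\bi}\subseteq\sum_sF^{\bi+e_s}$ for all $\bi$, and $\Psi$ is Poisson. Its logarithm is a symplectic vector field of weight $0$ whose components have labels $\bn\geq0$, $\bn\neq0$. By the Euler formula, these vector fields are exactly the $X_B$ for twists $B$, and $B$ is determined by $X_B$. Conversely, each $\exp X_B$ preserves the bracket and the filtrations, so it takes splittings to splittings.
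\end{proof}

For one Lagrangian submanifold and $r=0$, the existence of a splitting is the graded Weinstein theorem of \cite{CS}.

An \textbf{LA-Manin pair} is an LA-Courant algebroid with one LA-Dirac structure. This is the case $\ba=(1)$, $m=2$, $\bk=(1)$, where regularity says that the submanifold $\cN\subseteq\cM$ has degree $1$. A splitting assigns to $\cO^i_{(w,d)}$ the weight $(w,i,d-i)$, for which $\omega$ has weight $(1,1,1)$. Listing the components of $\Theta$ with $i\geq1$ leads to the following analogue of the quasi-Lie bialgebroids of \cite{RoyQ}.

\begin{definition}
A \textbf{double Lie quasi-bialgebroid} is a symplectic $\N^3$-manifold of weight $(1,1,1)$ with functions
\[
h\in\cO_{(2,1,1)},\quad v\in\cO_{(1,1,2)},\quad\gamma\in\cO_{(1,2,1)},\quad\kappa\in\cO_{(2,2,0)},\quad\varphi\in\cO_{(1,3,0)}
\]
whose sum $\Theta$ satisfies $\{\Theta,\Theta\}=0$. Equivalently,
\begin{gather*}
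\{h,h\}=\{h,v\}=\{v,v\}=0,\qquad\{v,\gamma\}=\{h,\kappa\}=\{\gamma,\varphi\}=0,\\
\tfrac12\{\gamma,\gamma\}+\{v,\varphi\}=0,\qquad\{h,\gamma\}+\{v,\kappa\}=0,\qquad\{h,\varphi\}+\{\gamma,\kappa\}=0 .
\end{gather*}
\end{definition}

Here $(h,v)$ is a double Lie algebroid, and the case $\kappa=\varphi=0$ is that of double Lie bialgebroids.

\begin{corollary}\label{pairs}
Isomorphism classes of LA-Manin pairs $(\bA,L)$ are in bijection with double Lie quasi-bialgebroids, taken up to isomorphism and the twists $\Theta\mapsto\exp(X_B)\Theta$, $B\in\cO_{(1,2,0)}$. The structure $L$ has an LA-Dirac complement if and only if some twist makes $\kappa=\varphi=0$. In particular, the class of $\kappa$ in the cohomology of $(\cO_{(\bullet,2,0)},X_h)$ is an invariant of the pair that obstructs such a complement.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{partial}, and the second then follows from Theorem \ref{main}. Since $X_B$ has weight $(0,1,-1)$, a twist fixes $h$ and adds $\{B,h\}$ to $\kappa$.
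\end{proof}

A different infinitesimal description of multiplicative Manin pairs, by graded principal bundles, is given in \cite{LBS}.

\begin{example}\label{notdouble}
Let $\mathfrak g\neq0$ be a Lie algebra and let $\beta\in S^2\mathfrak g$ be invariant. The manifold $\cM=\mathfrak g[1]$, with the bracket $\beta$ and the Chevalley--Eilenberg differential, defines an LA-Courant algebroid. Its LA-Dirac structures are the subalgebras $W$ such that $\beta$ vanishes on $\ann(W)$. For $W=\mathfrak g$ there are no nonzero twists, and $\kappa$ is the quadratic function given by $\beta$. If $\beta$ is positive definite, $W=\mathfrak g$ is the only LA-Dirac structure. This LA-Courant algebroid is then covered by Corollary \ref{pairs}, but is not the double of any double Lie bialgebroid.
\end{example}

\section{Lie theory for arbitrary Courant double structures}\label{s5}

Let $\bG\rightrightarrows H$ be a VB-groupoid over $G\rightrightarrows M$, with source $\so$ and target $\ta$. Spaces of arrows may be non-Hausdorff, so functions and sections are treated as sheaves. We call $\bG$ \textbf{metric} if $\bG\to G$ has a metric for which the graph of multiplication
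\[
\gr(m)=\{(ee',e,e')\}\subseteq\bG\times\overline{\bG}\times\overline{\bG}
\]
is Lagrangian. Equivalently, the map $\bG\to\bG^*$ is an isomorphism of VB-groupoids. It is a \textbf{CA-groupoid} if it also has a Courant structure for which $\gr(m)$ is Dirac. A \textbf{multiplicative Dirac structure} is a Dirac structure over $G$ that is a VB-subgroupoid.

We use the following facts from \cite{BCH16}. A VB-groupoid is source-connected, or source-simply-connected, exactly when its base is. If the total algebroid of a VB-algebroid is integrable, its source-simply-connected integration is a VB-groupoid, and morphisms integrate to VB-groupoid morphisms. The Lie functor commutes with duality.

It follows that for metric $\bG$, the algebroid $\bA=\Lie(\bG)=\ker T\so|_H$ is a metric VB-algebroid with quadratic form $dq|_{\bA}$. Conversely, let $\bG$ be source-simply-connected and let $\bA$ be metric. The isomorphism $\bA\to\bA^{*_A}$ integrates uniquely to an isomorphism $\bG\to\bG^*$. The transpose of the latter integrates the same map, so it is symmetric. Only the Courant structure remains to be differentiated and integrated.

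Fix a metric $\bG$. Let $\cG$ be its symplectic manifold, and let $\cM$ be the Poisson manifold of $\bA$. Let $\Lambda\subseteq\cG\times\overline\cG\times\overline\cG$ be the Lagrangian submanifold defined by $\gr(m)$. Superscripts $(0),(1),(2)$ denote pullback from the three factors. For $x\in T\bG|_H$, put $\nu(x)=x-T\so(x)\in\bA$. For a section $\chi$ of $\bA\to H$, let $\chi^r$ be its right-invariant vector field. The next two propositions are modelled on the theory of symplectic groupoids \cite{CDW} and of multiplicative multivector fields \cite{ILX}.

\begin{proposition}\label{maps}
\begin{enumerate}
\item[(a)] The formulas $\tau f=f\circ\ta$ in degrees $0,1$ and $\tau\chi=\chi^r$ in degree $2$ define the pullback of a Poisson submersion $t\colon\cG\to\cM$.
\item[(b)] The Lagrangian submanifold defined by $H\subseteq\bG$ is the image of a section $u$ of $t$, and $u^*D=\nu(D|_H)$ in degree $2$.
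\item[(c)] For $f\in\cO(\cM)$, the function $\hat f=(\tau f)^{(0)}-(\tau f)^{(1)}$ vanishes on $\Lambda$.
\item[(d)] The embedding $j=(\mathrm{id},u\circ t,\mathrm{id})$ maps $\cG$ into $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $e\in\bG_g$ and a core element $c$ over $\ta(g)$, multiplicativity of the metric gives
\begin{equation}\label{core}
\langle c\cdot0_g,e\rangle=\langle c\cdot0_g,1_{\ta e}\cdot e\rangle=\langle c,1_{\ta e}\rangle .
\end{equation}

(a) The field $\chi^r$ is linear, and it preserves $q$ because $\chi^rq=(dq\circ\chi)\circ\ta=0$. By \eqref{core}, $(\tau\ell)^\sharp=c_\ell^r$. Right-invariant extension preserves brackets and projects to the anchor. Comparing the formulas in Theorems \ref{roy} and \ref{lbj}, we see that $\tau$ preserves products and brackets in degrees $\leq2$. Hence it extends to a Poisson morphism. It is a submersion in degrees $0$ and $1$ because $\ta$ is a fibrewise surjective submersion. It is a submersion in degree $2$ because the $\chi^r$ cover the right-invariant vector fields on $G$.

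(b) The subbundle $H$ is isotropic since $1_h1_h=1_h$. It has half rank since it is dual to the core. For $D\in\cO_2(\cG)$, the section $\chi=\nu(D|_H)$ is the unique element of $\cO_2(\cM)$ such that $D-\chi^r$ is tangent to $H$. So $t$ restricts to an isomorphism from this Lagrangian onto $\cM$.

(c) It suffices to take $f$ of degree $\leq2$. We have $\ta(ee')=\ta(e)$, and the field $(\chi^r,\chi^r,0)$ is tangent to $\gr(m)$.

(d) The map $J(e)=(e,1_{\ta e},e)$ takes values in $\gr(m)$, which settles degrees $0$ and $1$. For a tangent vector $x=(x_0,x_1,x_2)$ at $J(e)$, put
\[
P(x)=x_0-x_2-TR_e(\nu(x_1))\in T_e\bG,
\]
where $R_e$ is right translation. If $x$ is tangent to $\gr(m)$, write $(x_1,x_2)=(T\ta(x_2),x_2)+(\nu(x_1),0)$ and apply $Tm$. This gives $P(x)=0$. It therefore suffices to prove that
\[
j^*D=P\circ D\circ J
\]
for every function $D$ of degree $2$, viewed as a vector field on $\bG^3$.

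Both sides are linear over $C^\infty(G^3)$, so we check this on module generators. A product field $(D_0,D_1,D_2)$ is the function $D_0^{(0)}-D_1^{(1)}-D_2^{(2)}$, and for it the identity follows from (b). The other generators are the products $\lambda\cdot\lambda'$ of linear functions. For vertical $x$ and $e'\in\bG_g$, equation \eqref{core} and the isotropy of $H$ give
\[
\langle P(x),e'\rangle=\langle x_0,e'\rangle-\langle x_1,1_{\ta e'}\rangle-\langle x_2,e'\rangle=\langle x,J(e')\rangle .
\]
So $P(\lambda^\sharp)=(J^*\lambda)^\sharp$, and the identity follows from the product formula in Theorem \ref{roy}.
\end{proof}

By (a), the fields $X_{\tau f}$ span an involutive distribution $\cD=(\ker Tt)^\omega$ on $\cG$. Its leaves in $G$ are the components of the source fibres. Along $M$ we have $T\cG=Tu(T\cM)\oplus\ker Tt$. Taking symplectic orthogonals shows that $\cD$ is also complementary to $u(\cM)$.

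By (c), the fields $X_{\hat f}=(X_{\tau f},X_{\tau f},0)$ are tangent to $\Lambda$. They span there an involutive distribution $\cD_\Lambda$ of total rank $\frac12\dim\cG$. Its leaves are the components of the sets $\{(gg',g,g')\}$ with $g'$ fixed. The last projection kills $\cD_\Lambda$ and is left inverse to $j$. By a dimension count, $\cD_\Lambda$ is therefore complementary to $j(\cG)$. So Lemma \ref{leaf} applies to both distributions when $G$ is source-connected.

Call a homogeneous function $\Phi$ on $\cG$ \textbf{multiplicative} if $\delta\Phi=\Phi^{(0)}-\Phi^{(1)}-\Phi^{(2)}$ vanishes on $\Lambda$.

\begin{proposition}\label{lift}
If $\Phi$ is multiplicative, there is a unique vector field $Q$ on $\cM$ such that
\begin{equation}\label{pde}
u^*\Phi=0,\qquad\{\Phi,\tau f\}=\tau(Qf)\quad\text{for all }f\in\cO(\cM),
\end{equation}
and $Q$ is a derivation of the bracket. If $G$ is source-connected, a solution $\Phi$ of \eqref{pde} is multiplicative and is determined by $Q$. If $G$ is source-simply-connected, \eqref{pde} has a solution for every homogeneous vector field $Q$ that is a derivation of the bracket.
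\end{proposition}

\begin{proof}
For any $\Phi$ we have
\[
j^*\delta\Phi=-\tau u^*\Phi,\qquad\{\delta\Phi,\hat f\}=\{\Phi,\tau f\}^{(0)}-\{\Phi,\tau f\}^{(1)} .
\]
Let $\Phi$ be multiplicative. The first identity gives $u^*\Phi=0$. The bracket in the second vanishes on the Lagrangian $\Lambda$, and applying $j^*$ gives $\{\Phi,\tau f\}=\tau u^*\{\Phi,\tau f\}$. So \eqref{pde} holds with $Qf=u^*\{\Phi,\tau f\}$. Since $\tau$ is an injective Poisson morphism, $Q$ is unique and is a derivation of both the product and the bracket.

Let $G$ be source-connected and let $\Phi$ solve \eqref{pde}. Then $\{\delta\Phi,\hat f\}=\widehat{Qf}$ vanishes on $\Lambda$. So $\delta\Phi|_\Lambda$ is killed by $\cD_\Lambda$ and vanishes on $j(\cG)$, and it is zero by Lemma \ref{leaf}(a). The difference of two solutions is killed by $\cD$ and vanishes on $u(\cM)$, so it is zero as well.

Finally, let $G$ be source-simply-connected and let $Q$ be given. Since $t$ is a submersion, there are local vector fields $Z$ with $Z\circ\tau=\tau\circ Q$. Two choices differ by a section of $\ker Tt=\cD^\omega$, so $\alpha=(\iota_Z\omega)|_{\cD}$ is globally defined. For $a=\tau f$ and $b=\tau f'$,
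\[
(d\iota_Z\omega)(X_a,X_b)=\pm\big(Z\{a,b\}-\{Za,b\}-(-1)^{|Z||a|}\{a,Zb\}\big)=0,
\]
because $\tau$ is Poisson and $Q$ is a derivation of the bracket. So $\alpha$ is closed along $\cD$. Lemma \ref{leaf}(b) gives $\Phi$ with $u^*\Phi=0$ and $(\iota_{X_\Phi}\omega)|_{\cD}=\alpha$. Then $X_\Phi-Z$ lies in $\ker Tt$, which is \eqref{pde}.
\end{proof}

\begin{theorem}\label{lie}
The Lie algebroid of any CA-groupoid is an LA-Courant algebroid. This gives a bijection, up to isomorphism, between source-simply-connected CA-groupoids $\bG$ and LA-Courant algebroids $\bA$ for which $\bA\Rightarrow H$ is integrable. For such $\bG$, the map $L\mapsto\Lie(L)$ is a bijection from multiplicative Dirac structures to LA-Dirac structures, under which transverse pairs correspond to transverse pairs.
\end{theorem}

\begin{proof}
By Theorem \ref{roy}, a CA-groupoid structure on a metric $\bG$ is a multiplicative function $\Theta$ of degree $3$ with $\{\Theta,\Theta\}=0$. By Theorem \ref{lbj}, an LA-Courant structure on $\bA$ is a vector field $Q$ of degree $1$ that is a derivation of the bracket and satisfies $Q^2=0$.

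Suppose that $(\Theta,Q)$ solves \eqref{pde}. Then so does $(\{\Theta,\Theta\},2Q^2)$, by the Jacobi identity and because $u(\cM)$ is Lagrangian. So $\{\Theta,\Theta\}=0$ implies $Q^2=0$, and the converse holds when $G$ is source-connected. The first two assertions now follow from Proposition \ref{lift} and the integration of the metric.

Let $G$ be source-simply-connected, and let $L_0\subseteq\bA$ be a Lagrangian VB-subalgebroid with sides $A$ and $W$. As a subalgebroid of an integrable algebroid, it is integrable \cite{MM}. Its inclusion integrates to a VB-groupoid morphism $L\to\bG$ over the identity of $G$. This map is injective on units and on cores, so it is injective. The multiplicative function $q|_L$ has zero derivative, so it vanishes, and $L$ is Lagrangian by rank. A VB-subgroupoid over $G$ is source-connected, so it is determined by its Lie algebroid. It remains to show that $L$ is Dirac exactly when $L_0$ is.

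Let $\cL\subseteq\cG$ and $\cN\subseteq\cM$ be the corresponding submanifolds, with ideals $\cI$ and $\cJ$. If $\chi(W)\subseteq L_0$, then $\chi^r$ is tangent to $L$. If $D$ is tangent to $L$, then $\nu(D|_W)$ takes values in $L_0$. Together with the obvious statements in degree $1$, this gives
\[
\tau\cJ\subseteq\cI,\qquad u^*\cI\subseteq\cJ .
\]
If $\Theta\in\cI$, it follows that $Qf=u^*\{\Theta,\tau f\}\in\cJ$ for all $f\in\cJ$.

Conversely, suppose that $Q\cJ\subseteq\cJ$. The fields $X_{\tau f}$ with $f\in\cJ$ are tangent to $\cL$. They span there a distribution, which is involutive since $\{\cJ,\cJ\}\subseteq\cJ$. It lies in $\cD$ and has total rank $\dim\cM-\dim\cN=\dim\cL-\dim\cN$, so it is complementary to $u(\cN)$. Its leaves are the source fibres of $G$. By \eqref{pde}, it kills $\Theta|_{\cL}$, which vanishes on $u(\cN)$. Lemma \ref{leaf}(a) gives $\Theta\in\cI$.

Finally, $L$ and $L_0$ both have side $W$ and core $\ann(W)$. So for groupoids and for algebroids alike, a pair is transverse exactly when $H=W_1\oplus W_2$.
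\end{proof}

With Corollary \ref{pairs}, this classifies source-simply-connected multiplicative Manin pairs. They correspond to the double Lie quasi-bialgebroids whose double $\bA\Rightarrow H$ is integrable, up to isomorphism and twist.

\appendix
\section{Integration along the leaves of a graded distribution}\label{app}

We use the Frobenius theorem for $\N$-manifolds of degree $2$: an involutive distribution is locally spanned by coordinate vector fields \cite[Theorem 2.27]{BCMZ}.

\begin{lemma}\label{leaf}
Let $\mathcal X$ be an $\N$-manifold of degree at most $2$ with body $X$, and let $\cD$ be an involutive distribution on it. Let $\mathcal Y$ be a submanifold with body $Y$ such that $T\mathcal X=T\mathcal Y\oplus\cD$ at the points of $Y$. Suppose that the leaves of $\cD$ in $X$ are the fibres of a submersion $X\to Y$ that restricts to the identity on $Y$.
\begin{enumerate}
\item[(a)] A function that is killed by $\cD$ and vanishes on $\mathcal Y$ is zero.
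\item[(b)] If the leaves are simply connected, every closed homogeneous $1$-form $\alpha$ along $\cD$ has a homogeneous primitive that vanishes on $\mathcal Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $X$ by box-shaped charts with graded coordinates $(x,y)$ in which $\cD$ is spanned by the $\partial/\partial x$. By the Poincar\'e lemma with parameters, $\alpha$ has a homogeneous primitive in each chart, unique up to a function of $y$. So a germ of a primitive at one point of a plaque extends uniquely along that plaque. The germs of primitives at the points of a leaf therefore form a covering space of the leaf.

At a point of $Y$, the functions $y$ restrict to coordinates on $\mathcal Y$. So exactly one germ of a primitive at that point vanishes on $\mathcal Y$. For $\alpha=0$ it is the zero germ, and (a) follows from unique path lifting.

If the leaves are simply connected, continuation of these distinguished germs gives a well-defined germ at every point $x_0\in X$. Cover a leafwise path from $Y$ to $x_0$ by finitely many charts. The continuation along it is given by primitives, defined near successive plaques, that agree near the junction points. The same primitives give the continuation along all nearby leafwise paths that start on $Y$, and these paths reach every point near $x_0$. So the germs are locally those of a single function, which proves (b).
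\end{proof}

\begin{thebibliography}{99}

\bibitem{BSZ} C. Bai, Y. Sheng and C. Zhu, Lie 2-bialgebras, \emph{Comm. Math. Phys.} 320 (2013).

\bibitem{BCH16} H. Bursztyn, A. Cabrera and M. del Hoyo, Vector bundles over Lie groupoids and algebroids, \emph{Adv. Math.} 290 (2016).

\bibitem{BCH22} H. Bursztyn, A. Cabrera and M. del Hoyo, Poisson double structures, \emph{J. Geom. Mech.} 14 (2022).

\bibitem{BCMZ} H. Bursztyn, A. S. Cattaneo, R. A. Mehta and M. Zambon, Graded geometry and generalized reduction, arXiv:2306.01508.

\bibitem{CDW} A. Coste, P. Dazord and A. Weinstein, Groupo\"ides symplectiques, \emph{Publ. D\'ep. Math. Lyon} (1987).

\bibitem{CS} M. Cueca and J. Schnitzer, Deformations of Lagrangian $NQ$-submanifolds, \emph{Adv. Math.} (2024).

\bibitem{Del} P. Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} 40 (1971).

\bibitem{Dr} V. G. Drinfeld, Quantum groups, \emph{J. Soviet Math.} 41 (1988).

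\bibitem{GR} J. Grabowski and M. Rotkiewicz, Higher vector bundles and multi-graded symplectic manifolds, \emph{J. Geom. Phys.} 59 (2009).

\bibitem{ILX} D. Iglesias-Ponte, C. Laurent-Gengoux and P. Xu, Universal lifting theorem and quasi-Poisson groupoids, \emph{J. Eur. Math. Soc.} 14 (2012).

\bibitem{J18} M. Jotz Lean, The geometrization of $\N$-manifolds of degree 2, \emph{J. Geom. Phys.} 133 (2018).

\bibitem{J20} M. Jotz Lean, On LA-Courant algebroids and Poisson Lie 2-algebroids, \emph{Math. Phys. Anal. Geom.} 23 (2020).

\bibitem{LB} D. Li-Bland, \emph{LA-Courant algebroids and their applications}, Ph.D. thesis, University of Toronto, 2012, arXiv:1204.2796.

\bibitem{LBS} D. Li-Bland and P. \v{S}evera, Quasi-Hamiltonian groupoids and multiplicative Manin pairs, \emph{Int. Math. Res. Not.} (2011).

\bibitem{LS} J. Liu and Y. Sheng, QP-structures of degree 3 and CLWX 2-algebroids, \emph{J. Symplectic Geom.} 17 (2019).

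\bibitem{LWX} Z.-J. Liu, A. Weinstein and P. Xu, Manin triples for Lie bialgebroids, \emph{J. Differential Geom.} 45 (1997).

\bibitem{LM} Y. Loizides and E. Meinrenken, Differential geometry of weightings, \emph{Adv. Math.} (2023), arXiv:2010.01643.

\bibitem{Mac} K. C. H. Mackenzie, Ehresmann doubles and Drinfel'd doubles for Lie algebroids and Lie bialgebroids, \emph{J. Reine Angew. Math.} 658 (2011).

\bibitem{M1} A. C. Man\c{c}ur, Manin triples on multiplicative Courant algebroids, arXiv:2505.01276.

\bibitem{M2} A. C. Man\c{c}ur, Manin triples for double Lie bialgebroids, arXiv:2505.16605.

\bibitem{Meh} R. A. Mehta, $Q$-groupoids and their cohomology, \emph{Pacific J. Math.} 242 (2009).

\bibitem{MP} E. Meinrenken and J. Pike, The Weil algebra of a double Lie algebroid, \emph{Int. Math. Res. Not.} (2021), arXiv:1901.00230.

\bibitem{MM} I. Moerdijk and J. Mr\v{c}un, On integrability of infinitesimal actions, \emph{Amer. J. Math.} 124 (2002).

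\bibitem{Roy} D. Roytenberg, On the structure of graded symplectic supermanifolds and Courant algebroids, \emph{Contemp. Math.} 315 (2002).

\bibitem{RoyQ} D. Roytenberg, Quasi-Lie bialgebroids and twisted Poisson manifolds, \emph{Lett. Math. Phys.} 61 (2002).

\bibitem{Sev} P. \v{S}evera, Some title containing the words ``homotopy'' and ``symplectic'', e.g.\ this one, \emph{Travaux Math.} 16 (2005).

\bibitem{Vor} Th. Voronov, $Q$-manifolds and Mackenzie theory, \emph{Comm. Math. Phys.} 315 (2012).

\end{thebibliography}

\end{document}
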